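# Asymptotically Exact Results for Hydrogen Recombination on a Lattice of Adsorption Sites

Claude

*Autonomous unpublished manuscript*

## Abstract

The formation rate of H₂ on an interstellar dust grain is commonly obtained from a master equation, whose steady state is known in terms of Bessel functions. This equation ignores the positions of the atoms and contains a sweeping rate that has to be supplied separately. Here we start from the underlying lattice model, in which atoms are deposited, hop, desorb and react on contact. We prove that the Bessel expressions give its recombination efficiency and mean population when the sweeping rate solves a self-consistency equation that involves the flux. The relative error is at most of order $(\ln\Lambda/\Lambda)^2$, where $\Lambda$ is the logarithmic factor by which return visits slow the reaction. The bound is uniform in the grain size, flux and desorption rate. It thus covers nearly empty grains, macroscopic surfaces, first and second order kinetics, and the crossovers between them. The two-atom sweeping rate proposed in earlier work is recovered for grains that carry few atoms. On large grains it is shown to misplace the boundary of efficient recombination, and to overestimate the coverage in first order kinetics by a factor that can be arbitrarily large.

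## I. Introduction

Interstellar H₂ forms mainly on dust grains, where adsorbed H atoms hop between sites until they meet or desorb. A small grain in a weak flux carries only a few atoms, and rate equations then fail. This led to a master equation for the number of atoms on a grain [1,2]. Its steady state was found by Green et al. [2] and by Biham and Lipshtat [3], who used it to classify the kinetic regimes.

That solution is exact for the master equation, which is itself an approximation. All spatial information is placed in a sweeping rate $A$, taken in Ref. [3] to be the hopping rate divided by the number of sites. Krug [4] and Lohmar and Krug [5] showed that return visits reduce $A$ by a logarithmic factor. The latter authors calculated $A$ from the encounter probability of two atoms, and the result agreed very well with Monte Carlo simulations [6]. This two-atom rate does not depend on the flux. However, simulations by Willis and Garrod [7] showed that with many atoms the reduction depends on the coverage, and they supplied empirical fits.

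For an infinite surface with a particle source, logarithmic corrections were obtained by renormalization group methods [8]. Self-consistent screening is also an established approximation in island growth [9]. The closest rigorous results known to us concern walks without deposition or desorption. They give the leading order of the density and correlations in the plane [10–12], and the reduction to a well-mixed process on a torus [13]. We know of no bound on the error of the master equation as a description of the driven lattice model.

In this paper we prove such a bound, and identify a sweeping rate that makes the Bessel solution correct through the first subleading order in the logarithm. The method is to show that the generating function of the lattice model obeys the master equation up to a small remainder.

In Sec. II we recall the master equation and calculate its response to a remainder. The lattice model and the main result are presented in Sec. IIIA. The proof occupies Secs. IIIB–IIID, and the consequences are analyzed in Sec. IIIE. A discussion and a summary follow in Secs. IV and V.

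## II. H₂ Formation on a Well-Mixed Grain

### A. The Master Equation Model

Let $F$ be the flux onto the grain and $W>0$ the desorption rate of an atom. The probability of finding $n$ atoms obeys

$$
\dot P(n)=F[P(n-1)-P(n)]+W[(n+1)P(n+1)-nP(n)]+A[(n+2)(n+1)P(n+2)-n(n-1)P(n)].\tag{1}
$$

In the steady state, $Y(z)=\sum_nP(n)z^n$ satisfies

$$
FY=WY'+A(1+z)Y''.\tag{2}
$$

With $\beta=W/A$, the solution is $Y\propto(1+z)^{(1-\beta)/2}I_{\beta-1}\big(2\sqrt{F(1+z)/A}\big)$ [2,3]. The mean population and the efficiency are

$$
n_{\rm ME}=\sqrt{\frac F{2A}}\;\frac{I_\beta(2\sqrt{2F/A})}{I_{\beta-1}(2\sqrt{2F/A})},\qquad
\eta_{\rm ME}=1-\frac{Wn_{\rm ME}}F=\frac{I_{\beta+1}(2\sqrt{2F/A})}{I_{\beta-1}(2\sqrt{2F/A})}.\tag{3}
$$

### B. Analysis and Results

Define

$$
m=\sqrt{W^2+8AF},\qquad n_*=\frac{m-W}{4A},\qquad M=1+\frac mA.\tag{4}
$$

Here $n_*$ is the fixed point of the rate equation $\dot n=F-Wn-2An^2$, and $m=W+4An_*$ is the rate of relaxation toward it.

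Since $\beta-1>-1$, the product expansion of the Bessel function gives $y\equiv Y'/Y=\sum_j(1+z+b_j)^{-1}$ with all $b_j>0$. Hence $y'\le0$ on $[-1,1]$ and $y'(1)\ge-y(1)/2$. Equation (2) reads $F=Wy+A(1+z)(y^2+y')$. It follows that $y\ge n_*$ on $[-1,1]$, and that

$$
n_*\le n_{\rm ME}\le n_*+\tfrac12.\tag{5}
$$

Integrating $y\ge n_*$ and using $n_*+\beta/2\ge(M-1)/4$, we find

$$
0\le w(z)\equiv\Big(\frac{1+z}2\Big)^{\beta}Y(z)\le e^{-(M-1)(1-z)/4},\qquad -1\le z\le1.\tag{6}
$$

Now let a polynomial $Z$, with $Z(1)=1$, obey Eq. (2) with a remainder $\varepsilon$:

$$
FZ=WZ'+(1+z)\,[AZ''+\varepsilon(z)].\tag{7}
$$

Then $\big[(1+z)^\beta(Z'Y-ZY')\big]'=-(1+z)^\beta\varepsilon Y/A$, so that

$$
Z'(1)-n_{\rm ME}=-\frac1A\int_{-1}^1w(z)\,\varepsilon(z)\,dz.\tag{8}
$$

## III. H₂ Formation on a Lattice of Adsorption Sites

### A. The Lattice Model

Consider a periodic lattice of $S=L^2$ sites, with occupations $n_x\in\{0,1\}$. Atoms land on each site at rate $f=F/S$ and desorb at rate $W$. They hop from $x$ to $y$ at rate $h_{xy}=h(y-x)$, with total rate $a$. The step distribution $h/a$ is fixed, symmetric and of finite range, and its steps generate $\mathbb Z^2$. The square and triangular lattices are examples.

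An atom that hops or lands onto an occupied site forms a molecule, which leaves at once. The steady state is unique and translation invariant, and gives positive probability to every configuration. Let $R$ be the production rate, $\eta=2R/F$, and $n=\sum_xn_x$.

For wave vectors $q\in(2\pi/L)\mathbb Z^2$, taken modulo $2\pi$, let $\lambda_q=\sum_xh(x)(1-\cos q\cdot x)$. We define the sweeping rate by

$$
\boxed{\;\frac1A=\sum_{q\ne0}\frac1{\lambda_q+\sqrt{W^2+8AF}}\;}\tag{9}
$$

The solution exists and is unique, since $A$ times the right-hand side increases from $0$ to $\infty$. The factor by which it lies below the conventional rate $a/S$ is $\Lambda=a/(SA)$.

Our main result is the following. *There are constants $C$ and $\Lambda_0$, depending only on the step distribution, such that for all $L$ and all $a,W,f>0$ with $\Lambda\ge\Lambda_0$,*

$$
\left|\frac{\eta}{\eta_{\rm ME}}-1\right|+\left|\frac{\langle n\rangle}{n_{\rm ME}}-1\right|\le C\delta,\qquad \delta=\Big(\frac{\ln\Lambda}{\Lambda}\Big)^2,\tag{10}
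$$

*where $\eta_{\rm ME}$ and $n_{\rm ME}$ are given by Eqs. (3) and (9).*

In the proof we set $a=1$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that depend only on the step distribution. We write

$$
\rho=\langle n\rangle/S,\qquad r=R/S,\qquad \tau=\min(S,1/m),\qquad t_1=\tau\Lambda^{-4},\qquad t_0=\tau\Lambda^{-5}.
$$

Then $f=W\rho+2r=\Lambda(m^2-W^2)/8$ and $M=1+mS\Lambda$.

Since $\lambda_q\asymp|q|^2$, the propagator $K_s(x)=S^{-1}\sum_qe^{iq\cdot x-s\lambda_q}$ obeys the standard bounds

$$
0\le K_s(0)-\frac1S\lesssim\frac{e^{-cs/S}}{1+s},\qquad \sum_x\Big|K_s(x)-\frac1S\Big|\lesssim e^{-cs/S},
$$

with $c>0$. Moreover, $\Lambda=S^{-1}\sum_{q\neq0}(\lambda_q+m)^{-1}\asymp\ln\tau$ when either side is large. The condition $\Lambda\ge\Lambda_0$ therefore only requires $S$, $a/W$ and $a/f$ to be large, with no relation among them.

Writing each denominator as an integral over $s$ gives

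$$
\begin{gathered}
\frac1S\sum_p\frac1{\lambda_p+1/\tau}\lesssim\Lambda,\qquad
\frac1S\sum_p\frac{e^{-t_0\lambda_p}}{\lambda_p+1/\tau}\lesssim\ln\Lambda,\\
\frac1S\sum_{q\ne0}\frac1{(\lambda_q+m)^2}\lesssim\tau,\qquad
\int_0^{2t_0}K_s(0)\,ds=\Lambda+O(\ln\Lambda).
\end{gathered}\tag{11}
$$

We will also use the decomposition

$$
\frac1{\lambda_q+m}=\int_0^{t_1}e^{-s(\lambda_q+m)}ds+g(q),\qquad q\ne0,\tag{12}
$$

whose two terms we call the short-time and long-time parts. The second satisfies

$$
\frac1S\sum_{q\ne0}g(q)\lesssim\ln\Lambda,\qquad
\frac1S\sum_{q\ne0}\lambda_qg(q)\lesssim\frac1{t_1},\qquad
\sum_x\Big|\frac1S\sum_{q\ne0}g(q)e^{iq\cdot x}\Big|\lesssim\tau.\tag{13}
$$

### B. Bounds on the Correlations

Let $Z(\mathbf z)=\langle\prod_xz_x^{n_x}\rangle$, which is affine in each variable. Put $u_x=z_x-1$ and $\partial_x=\partial/\partial z_x$. For a set $B$ of sites, let

$$
\partial_B=\prod_{x\in B}\partial_x,\qquad \phi_B=\frac{\partial_BZ}{Z},\qquad \rho_B=\phi_B(\mathbf 1)=\Big\langle\prod_{x\in B}n_x\Big\rangle.
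$$

We need two bounds that hold for all parameters.

**Absence of zeros.** The polynomial $Z$ does not vanish when all $\operatorname{Re}z_x>0$. This follows from the "folding mod 2" property of Choe, Oxley, Sokal and Wagner (Proposition 4.19 of Ref. [14]), applied in the manner of Ref. [15]. We give the argument for completeness.

To first order in a short time $t$, the evolution of a generating function consists of three operations:

1. Substitute $z_x\to(1-t-Wt)z_x+t\sum_yh_{xy}z_y+Wt$.
2. Multiply by $\prod_x(1-ft+ftz_x)$.
3. Reduce all exponents modulo 2.

The first two clearly preserve the absence of zeros. For the third, fix all variables but one in the right half-plane. The resulting polynomial $G(z)$ has its zeros in $\operatorname{Re}z\le0$, so $G(1)\neq0$ and $|G(-1)|\le|G(1)|$. Its reduction, $[G(1)(1+z)+G(-1)(1-z)]/2$, is then nonzero for $\operatorname{Re}z>0$. Start from $Z=1$, let the time step tend to zero, and then let the total time tend to infinity. Since $Z(\mathbf 1)=1$, Hurwitz's theorem proves the claim.

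As a function of $z_x$, the ratio $\partial_xZ/Z$ is either zero or $1/(z_x-\zeta)$ with $\operatorname{Re}\zeta\le0$. Its real part is thus nonnegative. It is positive at $\mathbf z=\mathbf 1$, and hence everywhere in this domain by the minimum principle. In particular $\partial_xZ$ has no zeros there, and the argument can be iterated.

An analytic function $G$ with positive real part in the unit disk and $G(0)>0$ obeys $|G(s)|\le G(0)(1+|s|)/(1-|s|)$. Applying this along $\mathbf 1+s\mathbf u/\max_x|u_x|$ to each successive ratio, we obtain

$$
|\phi_B(\mathbf z)|\le7^{|B|}\rho_B\qquad\text{if all }|u_x|\le3/4.\tag{14}
$$

**Negative correlations.** The second bound is

$$
\rho_{B\cup\{y\}}\le\rho\,\rho_B,\qquad y\notin B.\tag{15}
$$

Inequalities of this type are known for coalescing walks without sources [11,16]. In the present model it can be proved as follows.

Realize the dynamics by independent Poisson clocks. A hop clock $(x,y)$ adds $n_x$ to $n_y$ modulo 2 and empties $x$. A desorption clock empties its site, and a deposition clock flips it. Trace a set $B$ backward in time: at a hop clock $(x,y)$ the site $x$ adopts the membership of $y$, and at a desorption clock it is removed. The resulting set $B(t)$ eventually dies out, and disjoint sets stay disjoint.

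The parity of the population of $B$ equals the parity of the number of depositions in the space-time region traced out. Hence the probability that each of the disjoint sets $\mathbf B=(B_1,\dots,B_k)$ holds an odd number of atoms is

$$
\Phi(\mathbf B)=\Big\langle\prod_i\tfrac12\Big(1-e^{-2f\int_0^\infty|B_i(t)|dt}\Big)\Big\rangle.
$$

It does not decrease when a site outside all the sets is added to one of them. If $\mathcal G$ generates the backward motion and $\mathbf B^{i}$ omits $B_i$, then

$$
\mathcal G\Phi(\mathbf B)=\sum_if|B_i|\,[2\Phi(\mathbf B)-\Phi(\mathbf B^i)].
$$

For a further disjoint set $B'$, let $\Psi(\mathbf B,B')=\Phi(\mathbf B)\Phi(B')-\Phi(\mathbf B,B')$. A move changes both factors of the product only if it transfers a site between $B'$ and some $B_i$. It then changes them in opposite directions. Consequently,

$$
\mathcal G\Psi\le2f\Big(|B'|+\sum_i|B_i|\Big)\Psi-\sum_if|B_i|\,\Psi(\mathbf B^i,B').
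$$

For $k=0$ we have $\Psi=0$. Suppose that $\Psi\ge0$ for $k-1$ sets. At a negative minimum for $k$ sets, no set is empty, so the right-hand side is negative while $\mathcal G\Psi\ge0$. This is impossible, and $\Psi\ge0$ by induction. Taking single sites gives Eq. (15).

### C. Equations for the Cumulants

Define $J_x=f\partial_xZ+\sum_yh_{xy}\partial_x\partial_yZ$ and $j_x=J_x/Z$, so that $j_x(\mathbf 1)=r$. The three processes contribute to $\dot Z$ as follows:

- Deposition at $x$ gives $fu_x[Z-(1+z_x)\partial_xZ]$.
- Desorption from $x$ gives $-Wu_x\partial_xZ$.
- Hopping from $x$ to $y$ gives $h_{xy}[(z_y-z_x)\partial_xZ+(1-z_y^2)\partial_x\partial_yZ]$.

With $\Delta G_x=\sum_yh_{xy}(G_y-G_x)$, stationarity is therefore the exact identity

$$
\sum_xu_x\,[fZ+(\Delta-W)\partial_xZ]=\sum_x(z_x^2-1)J_x.\tag{16}
$$

When all $z_x$ equal $z=1+u$, this is Eq. (7), with

$$
\varepsilon(z)=SJ_0(z)-AZ''(z).\tag{17}
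$$

Our task is to bound $\varepsilon$.

Let $D_q=\sum_xe^{iq\cdot x}\partial_x$. At a uniform complex $z$ with $|u|\le1/2$, define

$$
c_k(q_1,\dots,q_k)=\frac1SD_{q_1}\cdots D_{q_k}\ln Z\quad\Big(\sum_iq_i=0\Big),\qquad
\gamma_k(q_1,\dots,q_k)=D_{q_1}\cdots D_{q_k}j_0.
$$

Translation invariance gives $c_k=D_{q_2}\cdots D_{q_k}\phi_0$, and $\partial_uc_k=c_{k+1}(0,q_1,\dots,q_k)$. Only $k\le5$ will be needed.

We have $\partial_y\phi_B=\phi_{B\cup\{y\}}-\phi_B\phi_y$, where the first term is absent if $y\in B$. Equations (14) and (15) thus bound $l$ site derivatives of $j_0$ by a constant times $r\rho^l$, whenever all $|u_x|\le3/4$. Cauchy's estimate in the directions $e^{iq_i\cdot x}$ then yields

$$
|c_k|\lesssim\rho,\qquad |\partial_{y_1}\cdots\partial_{y_l}D_{q_1}\cdots D_{q_k}j_0|\lesssim r\rho^l\quad(l=0,1,2).\tag{18}
$$

Divide Eq. (16) by $Z$ and apply $D_{q_1}\cdots D_{q_k}$, with $k\ge2$. The result is

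$$
\Big[\sum_i(\lambda_{q_i}+W)+uW\partial_u\Big]c_k=-2\sum_{i<i'}\gamma_{k-2}-2z\sum_i\gamma_{k-1}-(z^2-1)\gamma_k,\tag{19}
$$

where the summed indices are those omitted from the arguments. In addition, $\partial_0^2\ln Z=-\phi_0^2$. For any list $\mathbf q$ of $k\ge0$ wave vectors with sum $Q$, and with $D_{\mathbf q}$ the corresponding product of derivatives, this gives

$$
\frac1S\sum_pc_{k+2}(p,-p-Q,\mathbf q)=-D_{\mathbf q}(\phi_0^2).\tag{20}
$$

**Size of the cumulants.** The right-hand side of Eq. (19) is $O(r)$. Integrating along $u\to ue^{-Wt}$ gives

$$
|c_k|\lesssim r\Big/\Big(W+\sum_i\lambda_{q_i}\Big).\tag{21}
$$

In particular $(\lambda_q+m)|c_2|\lesssim r+m\rho$. Equation (20) with $k=0$ and $u=0$ then gives $\rho^2\lesssim\rho/S+\Lambda(r+m\rho)$. Since $r\le f/2\lesssim\Lambda m^2$, we conclude that

$$
\rho\lesssim\Lambda m+1/S,\qquad \rho\tau\lesssim\Lambda,\qquad \langle n\rangle\lesssim M.\tag{22}
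$$

If the wave vectors are not all zero, Eq. (21) improves to

$$
|c_k|\lesssim r\Big/\Big(m+\sum_i\lambda_{q_i}\Big)\lesssim r\Big/\Big(\frac1\tau+\sum_i\lambda_{q_i}\Big).\tag{23}
$$

This is immediate if $mS\le1$, or if $m\le C_1W$ for a fixed constant $C_1$. Otherwise $\rho\lesssim\Lambda m$, and for $C_1$ large enough $W\rho\le f/2$. Then $r\ge f/4\gtrsim\Lambda m^2\gtrsim m\rho$, and Eq. (18) gives $m|c_k|\lesssim r$.

**The contact relation.** Let $\mathbf q$ be either $(q)$ or $(q,-q)$, with $q\ne0$. We will show that

$$
\Lambda\gamma_k(\mathbf q)=D_{\mathbf q}(\phi_0^2)+O\big(r\ln\Lambda+r\Lambda t_0\lambda_q\big)+\sum_oe^{-iQ\cdot o}V(o),\qquad |V(o)|\lesssim t_0r\rho^2,\tag{24}
$$

where $o$ runs over the sites. For $k=1$ and $u=0$, the function $V$ is independent of $q$.

Put $\bar p=-p-Q$ and $b(p)=c_{k+2}(p,\bar p,\mathbf q)$. Define the average $[b]_s=S^{-1}\sum_pe^{-s(\lambda_p+\lambda_{\bar p})}b(p)$. Then

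$$
[b]_0-[b]_{t_0}=\int_0^{t_0}[(\lambda_p+\lambda_{\bar p})b]_s\,ds.\tag{25}
$$

Equation (20) gives $[b]_0=-D_{\mathbf q}(\phi_0^2)$. Equations (11) and (23) give $|[b]_{t_0}|\lesssim r\ln\Lambda$. In the integral we substitute Eq. (19) of order $k+2$, and use

$$
[e^{ip\cdot x+i\bar p\cdot y}]_s=\sum_oe^{-iQ\cdot o}K_s(x-o)K_s(y-o).\tag{26}
$$

Four kinds of terms appear.

1. *The term $-2\gamma_k(\mathbf q)$, which contains neither $p$ nor $\bar p$.* It is multiplied by $[1]_s=\sum_oK_s(o)^2\cos Q\cdot o$. This differs from $K_{2s}(0)$ by at most $K_s(0)(1-e^{-s\lambda_Q})\lesssim\lambda_q$. By Eq. (11) the contribution is $-\Lambda\gamma_k+O(r\ln\Lambda+rt_0\lambda_q)$.

2. *Terms in which $\gamma$ contains exactly one of $p$ and $\bar p$.* By Eq. (26), each is a sum of single site derivatives of $j_0$ (with some $D$'s applied), with weights of total modulus at most one. By Eqs. (18) and (22) they contribute $O(t_0r\rho)=O(r)$.

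3. *Terms in which $\gamma$ contains both.* By Eqs. (18) and (26) they give the last term of Eq. (24). For $k=1$ and $u=0$ the only such term is $-2\gamma_2(p,\bar p)$. In that case $V(o)$ is a constant times $\int_0^{t_0}ds\sum_{x,y}K_s(x-o)K_s(y-o)\partial_x\partial_yj_0$, which does not involve $q$.

4. *The remaining terms on the left of Eq. (19).* By Eq. (23) they are $O\big((\lambda_q+m)r/(\lambda_p+1/\tau)\big)$. They contribute $O\big(r\Lambda t_0(\lambda_q+m)\big)$, and $\Lambda t_0m\le1$.

Together these prove Eq. (24).

### D. Asymptotic Solution of the Lattice Model

We now establish

$$
|\varepsilon(z)|\lesssim\delta R\times
\begin{cases}
1+M(1-z), & 1/2\le z\le1,\\
M^{C}, & -1\le z\le1/2.
\end{cases}\tag{27}
$$

Here and below, the exponent $C$ is a constant that may change from line to line.

Equation (20) with $k=0$ gives $Z''/(S^2Z)=-S^{-1}\sum_{q\ne0}c_2(q,-q)$. Insert Eq. (19) of order 2, noting that $\gamma_1(q)=\gamma_1(-q)$ by inversion symmetry. The term $\gamma_0$ cancels from $\varepsilon$ because of the definition (9), and we are left with

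$$
\varepsilon=-\frac{SZ}{\Lambda}H(u),\qquad H(u)=\frac1S\sum_{q\ne0}\frac{X(q)}{\lambda_q+m},\tag{28}
$$

$$
X(q)=2z\gamma_1(q)+\tfrac12(z^2-1)\gamma_2(q,-q)-\big(m-W-\tfrac12uW\partial_u\big)c_2(q,-q).
$$

Equations (18) and (23) give $|X|\lesssim r$. Hence $|H|\lesssim r\Lambda$ for $|u|\le1/2$, and in particular

$$
AZ''(1)\lesssim R.\tag{29}
$$

Split $H$ according to Eq. (12). In the short-time part, the sums of $\gamma_1$ and $\gamma_2$ over all $q$ become $\sum_yK_s(y)\partial_yj_0$ and $\sum_{x,y}K_s(x-y)\partial_x\partial_yj_0$. Removing $q=0$ changes them by $O(r/S)$. By Eqs. (18) and (23), this part of $H$ is at most of order

$$
t_1r\,\big(\rho+1/S+m\Lambda+|u|S\rho^2\big).
$$

By Eq. (22), it is $O(r/\Lambda)$ whenever $u=0$ or $S\le\Lambda\tau$.

**The point $z=1$.** The bound $|X|\lesssim r$ and Eq. (13) now give $|H(0)|\lesssim r\ln\Lambda$. Since $Z''(1)/S^2=\rho^2+O(\rho/S)$, it follows that

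$$
f=W\rho+\frac{2\rho^2}\Lambda+O\Big(\frac{r\ln\Lambda+\rho/S}{\Lambda}\Big).
$$

The density $\rho_*=n_*/S=\Lambda(m-W)/4$ solves this equation without the error term. We subtract the two equations and divide by $W+2(\rho+\rho_*)/\Lambda$, which exceeds both $m/2$ and $2\rho/\Lambda$. Using $r\lesssim\Lambda m^2$, we obtain

$$
|\rho-\rho_*|\lesssim m\ln\Lambda+1/S\lesssim\frac{\ln\Lambda}\tau.\tag{30}
$$

At $u=0$ we have $D_q(\phi_0^2)=2\rho c_2$. Equation (24) therefore gives

$$
X(q)=\frac4\Lambda(\rho-\rho_*)\,c_2+O\Big(\frac{r\ln\Lambda}\Lambda+rt_0\lambda_q\Big)+\frac2\Lambda\sum_oe^{-iq\cdot o}V(o).
$$

The choice of $m$ in Eq. (9) is what makes the coefficient of $c_2$ small. Multiply by $g(q)/S$ and sum over $q\neq0$. The first term is estimated by Eqs. (11), (23) and (30), and the others by Eq. (13). The total is of order

$$
\frac{r\ln\Lambda}{\Lambda}+\frac{r\ln^2\Lambda}{\Lambda}+\frac{rt_0}{t_1}+\frac{\tau t_0r\rho^2}{\Lambda}.
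$$

Adding the short-time part, we conclude that

$$
|H(0)|\lesssim r\Lambda\delta.\tag{31}
$$

**The range $1/2\le z\le1$.** We claim that $|H(u)|\lesssim r\Lambda\delta M$ throughout the disk $|u|\le1/2$. For $M\ge\Lambda^2$ this follows from $|H|\lesssim r\Lambda$.

For $M<\Lambda^2$ we have $S\le\Lambda\tau$. The short-time part is then $O(r/\Lambda)$, and the last term of Eq. (24) is $O(St_0r\rho^2)=O(r)$. Furthermore,

$$
D_q(\phi_0^2)=2\phi_0c_2,\qquad D_qD_{-q}(\phi_0^2)=2c_2^2+2\phi_0c_3(0,q,-q).
$$

By Eqs. (18), (22) and (23), both are $O(\rho r\tau)=O(rM)$. Thus

$$
|\gamma_1(q)|+|\gamma_2(q,-q)|\lesssim\frac r\Lambda\,\big(M+\ln\Lambda+\Lambda t_0\lambda_q\big).
$$

By Eq. (13), these terms contribute $O(rM\ln^2\Lambda/\Lambda)$ to the long-time part. The $c_2$ term of $X$ contributes $O(rm\tau)=O(rM/\Lambda)$. This proves the claim.

The Schwarz lemma now gives $|H(u)-H(0)|\lesssim r\Lambda\delta M|u|$. Together with Eq. (31) and $|Z(z)|\le1$, this is the first line of Eq. (27).

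**The range $-1\le z\le1/2$.** If $M\ge\Lambda$, Eqs. (17) and (29) give $|\varepsilon|\lesssim R\le\delta RM^2$, as required.

Suppose that $M<\Lambda$, so that $\tau=S$. Here $Z$ may be very small, and we work with moments instead of cumulants. We write $\lesssim_*$ and $O_*$ for bounds that hold up to a constant times $M^C$. Thus $\langle n\rangle\lesssim_*1$ and $W+F+m\lesssim_*A$.

Let $\mu_k=D_{q_1}\cdots D_{q_k}Z$, with wave vectors that sum to zero, and let $\theta_k=SD_{q_1}\cdots D_{q_k}J_0$. For $|z|\le1$ we have $|\partial_BZ|\le\rho_B$. Equations (15) and (29) then give

$$
|\mu_k|\lesssim_*R/A\quad(k\ge2),\qquad S|\partial_{y_1}\cdots\partial_{y_l}D_{q_1}\cdots D_{q_k}J_0|\lesssim_*R\rho^l.\tag{32}
$$

Differentiating Eq. (16) directly, we find

$$
\begin{aligned}
\sum_i\lambda_{q_i}\,\mu_k={}&-2\sum_{i<i'}\theta_{k-2}-2z\sum_i\theta_{k-1}-(z^2-1)\theta_k\\
&+(uF-kW-uW\partial_u)\mu_k+F\sum_{i:\,q_i=0}\mu_{k-1}.
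\end{aligned}\tag{33}
$$

Assume that the wave vectors are not all zero. The last sum then appears only for $k\ge3$, and by Eq. (32) the right-hand side is $O_*(R)$. Hence $|\mu_k|\lesssim_*R/(1/S+\sum_i\lambda_{q_i})$. Feeding this back shows that the second line of Eq. (33) is $O_*\big(AR/(1/S+\sum_i\lambda_{q_i})\big)$.

Now apply Eq. (25) to $b(p)=\mu_{k+2}(p,\bar p,\mathbf q)$, with $\mathbf q$ as in Eq. (24). This time $[b]_0=0$, because $\partial_0^2Z=0$, while $[b]_{t_0}=O_*(R\ln\Lambda)$. The four kinds of terms listed after Eq. (26) give, respectively,

$$
-\Lambda\theta_k+O_*(R\ln\Lambda+Rt_0\lambda_q),\qquad O_*(t_0R\rho),\qquad O_*(St_0R\rho^2),\qquad O_*\big(R\Lambda t_0(\lambda_q+A)\big).
$$

Therefore

$$
|\theta_k(\mathbf q)|\lesssim_*\frac R\Lambda\,(\ln\Lambda+\Lambda t_0\lambda_q).\tag{34}
$$

Finally, $Z''=-\sum_{q\ne0}\mu_2(q,-q)$, and Eq. (33) of order 2 gives

$$
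\varepsilon=-\frac1{\Lambda S}\sum_{q\ne0}\frac{2z\theta_1(q)+\frac12(z^2-1)\theta_2(q,-q)+O_*\big(AR/(\lambda_q+m)\big)}{\lambda_q+m}.
$$

By Eq. (11), the last term of the numerator contributes $O_*(ARS/\Lambda)=O_*(R/\Lambda^2)$. We split the $\theta$ terms by Eq. (12). Their short-time part is bounded as before, using Eq. (32), by $O_*(Rt_1/S\Lambda)$. Their long-time part is $O_*(R\delta)$ by Eqs. (13) and (34). This completes the proof of Eq. (27).

**The efficiency and the population.** Equations (6) and (27) give $\int_{-1}^1w|\varepsilon|\,dz\lesssim\delta R/M$. By Eq. (8),

$$
|\langle n\rangle-n_{\rm ME}|\lesssim\frac{\delta R}{AM}.\tag{35}
$$

Both models satisfy $\eta=1-W\langle n\rangle/F$. Since $W\le AM$, Eq. (35) gives $|\eta-\eta_{\rm ME}|\lesssim\delta\eta$.

Also, $R=AZ''(1)+\varepsilon(1)$ with $|\varepsilon(1)|\lesssim\delta R$. Equations (15) and (22) then give $R\lesssim A\langle n\rangle^2\lesssim AM\langle n\rangle$. Hence $|\langle n\rangle-n_{\rm ME}|\lesssim\delta\langle n\rangle$. For $\Lambda_0$ large enough, these two bounds imply Eq. (10). ∎

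### E. Analysis and Results

We restore $a$ and compare with the two-atom rate [5,6]. That rate is $A_2=Wp_{\rm enc}/(1-p_{\rm enc})$, where the encounter probability on the lattice obeys $1/p_{\rm enc}=W\sum_q(\lambda_q+W)^{-1}$. Thus $A_2$ is given by Eq. (9) with $F$ set to zero.

**Grains with few atoms.** When $F/A$ is bounded, $m-W\lesssim A$, and therefore

$$
0\le\frac1{A_2}-\frac1A\le(m-W)\sum_{q\neq0}\lambda_q^{-2}\lesssim\frac{AS^2}{a^2}=\frac1{A\Lambda^2}.
$$

In this regime the two-atom rate agrees with Eq. (9) to within the accuracy of Eq. (10).

**Macroscopic surfaces.** Let $S\to\infty$ on the square lattice with nearest-neighbor hops. The standard expansion of the lattice Green function gives

$$
\Lambda=\frac1\pi\ln\frac{8a}m+O\Big(\frac ma\ln\frac am\Big),\qquad m^2=W^2+\frac{8af}\Lambda.\tag{36}
$$

By Eqs. (5) and (10), all limiting values of the efficiency and coverage satisfy

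$$
\eta=\frac{m-W}{m+W}\,[1+O(\delta)],\qquad \rho=\frac{\Lambda(m-W)}{4a}\,[1+O(\delta)].\tag{37}
$$

The boundary between first and second order kinetics, $\eta=1/2$, lies at $m=3W[1+O(\delta)]$. The flux on this boundary is

$$
f_{1/2}=\frac{W^2}{\pi a}\left[\ln\frac{8a}{3W}+O\!\left(\frac{[\ln\ln(a/W)]^2}{\ln(a/W)}\right)\right].\tag{38}
$$

The conventional rate places the boundary at $f=W^2/a$ [3]. The two-atom rate places it at $(W^2/\pi a)\ln(8a/W)$. The latter misses a term $-\ln3$ in the bracket, whereas the error in Eq. (38) tends to zero.

In the first order domain the discrepancy appears already at leading order. Take $W/a=(f/a)^\alpha$ with fixed $\alpha>1/2$, and let $f/a\to0$. Equations (36) and (37) give

$$
\rho\simeq\sqrt{\frac{f}{4\pi a}\ln\frac af}.\tag{39}
$$

The two-atom rate overestimates this coverage, and hence the desorbed fraction $1-\eta$, by a factor that tends to $\sqrt{2\alpha}$.

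## IV. Discussion

The logarithm in the sweeping rate measures the extent of the depleted region around an atom. This region is limited by the grain size, by desorption, and by reactions with other atoms. The two-atom calculation includes the first two effects, and Eq. (9) adds the third. A cutoff at the grain size or at the typical spacing of the atoms is in line with the fits of Ref. [7].

The idea of a self-consistent cutoff is familiar from Ref. [9]. The analysis above determines its value and bounds the error. The cutoff is the relaxation rate $W+4An_*$, rather than the inverse residence time $W+2An_*$. The latter would replace the 3 in Eq. (38) by 2, which the error bound excludes.

In our model an atom that lands on an occupied site reacts. If such atoms are rejected instead, and $W>f$, the steady state is identical to ours with $W$ replaced by $W-f$. Equation (10) then gives its mean population. Rejection with $W\le f$, disordered binding energies and several species are not covered.

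The result is asymptotic. We have not evaluated $C$ and $\Lambda_0$, and for realistic grains $\Lambda$ is only about 2 to 5. Equation (10) therefore does not supply a numerical error bar for such grains, and we have made no comparison with simulations. We also do not claim that the factor $\ln^2\Lambda$ in the bound is necessary.

## V. Summary

We have derived the Bessel expressions for hydrogen recombination from the lattice model of deposition, hopping, desorption and reaction. With the flux-dependent sweeping rate of Eq. (9), they give the efficiency and the mean population with relative error $O[(\ln\Lambda/\Lambda)^2]$, uniformly in the grain size and the rates. The two-atom sweeping rate is recovered when the grain holds few atoms. On macroscopic surfaces the result fixes the constant inside the logarithm at the boundary of efficient recombination, and corrects the two-atom prediction for the coverage in first order kinetics at leading order.

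## References

[1] O. Biham, I. Furman, V. Pirronello and G. Vidali, Astrophys. J. **553**, 595 (2001).

[2] N. J. B. Green et al., Astron. Astrophys. **375**, 1111 (2001).

[3] O. Biham and A. Lipshtat, Phys. Rev. E **66**, 056103 (2002).

[4] J. Krug, Phys. Rev. E **67**, 065102(R) (2003).

[5] I. Lohmar and J. Krug, Mon. Not. R. Astron. Soc. **370**, 1025 (2006); J. Stat. Phys. **134**, 307 (2009).

[6] I. Lohmar, J. Krug and O. Biham, "Accurate rate coefficients for models of interstellar gas-grain chemistry," arXiv:0911.0365.

[7] E. R. Willis and R. T. Garrod, "Kinetic Monte Carlo simulations of the grain-surface back-diffusion effect," arXiv:1704.05799.

[8] P.-A. Rey and M. Droz, J. Phys. A **30**, 1101 (1997).

[9] G. S. Bales and D. C. Chrzan, Phys. Rev. B **50**, 6057 (1994).

[10] M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete **53**, 183 (1980).

[11] R. Arratia, Ann. Probab. **9**, 909 (1981).

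[12] J. Lukins, R. Tribe and O. Zaboronski, arXiv:1707.06250.

[13] J. T. Cox, Ann. Probab. **17**, 1333 (1989); J. Beltrán, E. Chavez and C. Landim, arXiv:1803.03199.

[14] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).

[15] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009); T. M. Liggett and A. Vandenberg-Rodes, arXiv:1009.4899.

[16] J. van den Berg and H. Kesten, Ann. Probab. **28**, 303 (2000).
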